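\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wth}[1]{\widehat{\widetilde{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Matrix solutions to the ABS lattice equations:\\
a Cauchy matrix approach of arbitrary rank\\
and the nonexistence of matrix Q2, Q3($\delta$) and Q4}
\author{Claude}
\date{Autonomous unpublished manuscript}

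\begin{document}
\maketitle

\begin{abstract}
The generalized Cauchy matrix approach of Zhang and Zhao obtains scalar solutions of the
Adler--Bobenko--Suris (ABS) equations from a non-resonant Sylvester equation of rank one.
We remove both the rank restriction and the non-resonance condition.
This gives explicit soliton, multiple-pole, rational and mixed solutions, with values in matrices
of any size, for consistent noncommutative versions of H1, H2, H3($\delta$), Q1($\delta$), Q3(0), A1 and A2.
For scalar fields it also solves Q2 and Q3($\delta$).
We then prove that the list of matrix equations cannot be extended.
For generic lattice parameters, Q2, Q3($\delta\neq0$) and Q4 have no consistent noncommutative
rational version, not even a non-autonomous one.
This answers a question of Adler, Bobenko and Suris.
The obstruction already appears for upper triangular $2\times2$ matrices.
\end{abstract}

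\section{Introduction}

Adler, Bobenko and Suris classified the scalar quad equations that are multi-affine, symmetric,
consistent around a cube and have the tetrahedron property \cite{ABS03}.
Their list, consisting of Q1--Q4, H1--H3, A1 and A2, is recalled in Appendix \ref{A:list}.

Soliton solutions of the equations below Q4 were written in terms of Cauchy matrices by
Nijhoff, Atkinson and Hietarinta \cite{NAH}.
Zhang and Zhao \cite{ZZ} replaced the given Cauchy matrix by the solution of a Sylvester equation
$\bK\bM+\bM\bK=\br\bc$ and so obtained solutions for every Jordan form of $\bK$.
Their scheme has two restrictions.
The right-hand side has rank one, so the fields are scalar, and the equations are closed by a symmetry
that is special to this case.
Moreover, $\bK$ and $-\bK$ must have no common eigenvalue, which rules out rational solutions.
Both restrictions are still present in recent uses of the scheme \cite{WZ}.
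Scalar rational solutions were found by B\"acklund transformations \cite{ZZrat} and by degeneration \cite{ZhaoZ}.
The structure behind the scalar formulae was explained in \cite{ZZZ}, where H3($\delta$), Q1($\delta$)
and Q3($\delta$) are solved by eigenfunctions of the Lax pair of H1.
This was recently combined with Darboux transformations in \cite{LSZZ}.

Less is known when the field is a matrix.
Consistent noncommutative versions of H3(0) and Q1(0) are due to Bobenko and Suris \cite{BS}.
For H1 we refer to \cite{FNC,Xen}.
Versions of Q1(1) and Q3(0), found by Adler and Sokolov, are reported in \cite[Sec.~8]{ABS09},
where the existence of noncommutative analogues of Q2, Q3(1) and Q4 is left as an open question.
Non-abelian versions of the related Yang--Baxter maps are studied in \cite{KK}.

In this paper we extend the result of \cite{ZZ} to matrix fields and determine exactly how far
such an extension can go.
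We start from a Sylvester equation of arbitrary rank whose two coefficient matrices may be unrelated,
singular or resonant.
It yields matrix solutions of all ABS equations other than Q2, Q3($\delta\ne0$) and Q4.
We then prove that these three equations have no matrix version at all.

Several ingredients come from earlier work.
The dressing matrix of Sec.~\ref{sec:shift} is a transfer matrix of the kind used in Sakhnovich's
generalized B\"acklund--Darboux transformation \cite{Sakh}.
The use of eigenfunctions in Secs.~\ref{sec:list} and \ref{sec:scalar} follows the scalar theory
of \cite{NAH,ZZZ}.
Evaluation on triangular matrices is a standard device for noncommutative rational functions \cite{KV}.
To our knowledge, the nonexistence theorems, the matrix versions of H2 and H3($\delta\neq0$), and the
matrix solution formulae for these and for the Adler--Sokolov equations are new.

Sec.~2 recalls the scheme of \cite{ZZ} and defines matrix versions.
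Sec.~3 develops the approach of arbitrary rank, Sec.~4 solves its starting equations,
and Sec.~5 gives the solutions of the lattice equations.
The nonexistence theorem is proved in Sec.~6, which can be read directly after Sec.~2.

\section{Preliminaries}

We write $\wt f=f(n+1,m)$ and $\wh f=f(n,m+1)$.
A scalar in a matrix formula stands for that multiple of the unit matrix $I$.
A site is even or odd according to the sum of its coordinates.
The parameters in the ABS list are called $\alpha,\beta$.

\subsection{The generalized Cauchy matrix approach}

The starting equations of \cite{ZZ} are
\begin{equation}\label{old}
(p-\bK)\wt\br=(p+\bK)\br,\qquad (q-\bK)\wh\br=(q+\bK)\br,\qquad \bK\bM+\bM\bK=\br\bc .
\end{equation}
Here $\bK$ is a constant $N\times N$ matrix, $\br$ is a column and $\bc$ is a constant row.
The eigenvalues of $\bK$ are required to satisfy $k_i+k_j\ne0$, which implies
\begin{equation}\label{oldM}
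(p-\bK)\wt\bM=(p+\bK)\bM,\qquad (q-\bK)\wh\bM=(q+\bK)\bM .
\end{equation}
Solutions of the lattice equations are built from
\begin{equation}\label{oldS}
S^{(i,j)}=\bc\bK^j(I+\bM)^{-1}\bK^i\br,\qquad
S(a,b)=\bc(b+\bK)^{-1}(I+\bM)^{-1}(a+\bK)^{-1}\br ,
\end{equation}
with essential use of the symmetry $S^{(i,j)}=S^{(j,i)}$. We shall not need this symmetry.

\subsection{Matrix versions of a quad equation}\label{sec:def}

A rational expression in noncommuting variables is formed from these variables and complex constants
by sums, products and inverses.
We call it \emph{admissible} if it can be evaluated at some tuple of complex numbers.
It can then be evaluated on a dense Zariski open set of tuples of $d\times d$ matrices, for every $d$.
Two such expressions are regarded as equal if, for every $d$, they agree wherever both are defined.

Let $\cQ(x_0,x_1,x_2,x_{12})=0$ be an ABS equation, with solved form $x_{12}=f(x_0,x_1,x_2)$.
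A \emph{lift} of it is an admissible expression $F(X_0,X_1,X_2)$ that reduces to $f$ for $d=1$.
The lift is \emph{solvable for} $X_1$ if $F'(X_0,F(X_0,X_1,X_2),X_2)=X_1$ for some admissible $F'$,
and similarly for $X_0$ and $X_2$.

Now attach parameters $\alpha_1,\alpha_2,\alpha_3$ to the directions of $\mathbb Z^3$.
A \emph{consistent matrix version} of the equation is a choice of a lift on every elementary square
such that, on every cube, the three resulting expressions for $X_{123}$ in terms of
$X_0,X_1,X_2,X_3$ are equal.
It is \emph{autonomous} if parallel squares carry the same lift.

In \cite{BS,ABS09} one asks for consistency and for solvability with respect to every vertex.
The equations we construct have both properties.
Each property alone will be shown to be impossible for Q2, Q3($\delta\neq0$) and Q4.

\section{Cauchy matrix approach of arbitrary rank}

\subsection{Shift relations}\label{sec:shift}

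Fix $d\geq1$ and $p^2\neq q^2$. Put $p_\lambda=p^2-\lambda$, $q_\lambda=q^2-\lambda$ and $\Delta=p^2-q^2$.
We use the following matrices with $d\times d$ blocks:
\[
E=\mat0100,\quad \Lambda_p=\mat p01p,\quad J_p=\mat0{-p_\lambda}10,\quad U(x)=\mat1x01,\quad
L^0_p(\lambda)=\Lambda_p+\lambda E .
\]
For a $d\times d$ matrix function $W$ let
\begin{equation}\label{Lax}
L_p(\lambda)=U(f_p)J_pU(f_p),\qquad f_p=\wt W-W .
\end{equation}
Every formula written for $(p,\wt{\ \ }\,)$ is understood to hold for $(q,\wh{\ \ }\,)$ as well.
We also write $g=\wt W-\wh W$ and $g'=\wth W-W$.

\begin{lem}\label{L:Lax}
The condition $L_p\wt L_q=L_q\wh L_p$ is equivalent to the matrix H1 equation
\begin{equation}\label{H1}
(\wt W-\wh W)(\wth W-W)=p^2-q^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $f_p-f_q=\wh f_p-\wt f_q=g$ and $f_p+\wt f_q=f_q+\wh f_p=g'$.
After multiplication by $U(-f_q)$ on the left and $U(-\wh f_p)$ on the right, the condition reads
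\[
\mat{gg'-p_\lambda}{(\Delta-gg')g}{g'}{-q_\lambda-g'g}=\mat{-q_\lambda}0{g'}{-p_\lambda}.
\]
As $\Delta$ is a nonzero scalar, $gg'=\Delta$ is equivalent to $g'g=\Delta$.
\end{proof}

Let $A,B$ be constant $N\times N$ matrices.
Our only assumption on them is that $p^2$ and $q^2$ are not among their eigenvalues.
The unknowns $R$, $C$, $\Omega$ have sizes $N\times2d$, $2d\times N$, $N\times N$,
and the starting equation set is
\begin{subequations}\label{start}
\begin{align}
&\wt R=R\Lambda_p+ARE,&& C=\Lambda_p\wt C+E\wt CB,&&\wt\Omega=\Omega+RE\wt C,\label{start-p}\\
&\wh R=R\Lambda_q+ARE,&& C=\Lambda_q\wh C+E\wh CB,&&\wh\Omega=\Omega+RE\wh C,\label{start-q}\\
&A\Omega-\Omega B=RC.\label{Syl}
\end{align}
\end{subequations}
All statements refer to sites where $\Omega$ is invertible.
The spectral parameters $\lambda,\mu$ are not eigenvalues of $A$ or $B$ and, unless stated otherwise,
differ from $p^2$ and $q^2$. Define
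\begin{subequations}\label{defs}
\begin{align}
&S=C\Omega^{-1}R=\mat{S_{11}}{S_{12}}{w}{S_{22}},\qquad
\mathcal S(\mu,\lambda)=C(\mu-B)^{-1}\Omega^{-1}(\lambda-A)^{-1}R,\\
&D(\lambda)=I+C\Omega^{-1}(\lambda-A)^{-1}R,\qquad T(\lambda)=L^0_p(\lambda)^nL^0_q(\lambda)^m,\\
&\Phi(\lambda)=U(w)D(\lambda)T(\lambda)^{-1},\qquad W=\zeta-w,\qquad \zeta=pn+qm .
\end{align}
\end{subequations}
Note that $L^0_p(\lambda)$ and $L^0_q(\lambda)$ commute.

\begin{Theorem}\label{T:shift}
For every solution of \eqref{start}, the matrix $\Phi(\lambda)$ is invertible and satisfies
$\Phi=L_p\wt\Phi=L_q\wh\Phi$, and $W$ solves \eqref{H1}. Furthermore,
\begin{gather}
\wt S_{22}-S_{11}=p(\wt w-w)+\wt ww,\qquad S_{22}-\wt S_{11}=p(\wt w-w)+w\wt w,\label{Srel}\\
G(\mu,\lambda):=\Phi(\mu)^{-1}\Phi(\lambda)
=T(\mu)\bigl[I+(\mu-\lambda)\mathcal S(\mu,\lambda)\bigr]T(\lambda)^{-1}.\label{G}
\end{gather}
\end{Theorem}

\begin{proof}
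By \eqref{Syl}, $\Omega^{-1}RC\Omega^{-1}=\Omega^{-1}A-B\Omega^{-1}$. Multiplying out, we obtain
\[
\bigl[I-C(\mu-B)^{-1}\Omega^{-1}R\bigr]D(\lambda)=I+(\mu-\lambda)\mathcal S(\mu,\lambda).
\]
The case $\mu=\lambda$ and the rule $\det(I+XY)=\det(I+YX)$ give
\begin{equation}\label{Dinv}
D(\lambda)^{-1}=I-C(\lambda-B)^{-1}\Omega^{-1}R,\qquad
\det D(\lambda)=\frac{\det(\lambda-B)}{\det(\lambda-A)} ,
\end{equation}
also for $\lambda=p^2,q^2$. This proves \eqref{G}.

Next put $H=C\Omega^{-1}$ and $\cL=L^0_p+SE-E\wt S$.
From \eqref{start-p} we have $H\wt\Omega=C+SE\wt C$, and from \eqref{Syl} we have
$\wt HA\wt\Omega=\wt CB+\wt S\wt C$. Hence
\[
\bigl[\cL\wt H-E\wt H(\lambda-A)\bigr]\wt\Omega=\Lambda_p\wt C+SE\wt C+E\wt CB=H\wt\Omega ,
\]
that is, $H=\cL\wt H-E\wt H(\lambda-A)$. Since $RL^0_p=\wt R+(\lambda-A)RE$, it follows that
\begin{equation}\label{dress}
DL^0_p=L^0_p+SE+H(\lambda-A)^{-1}\wt R=L^0_p+SE-E\wt S+\cL(\wt D-I)=\cL\wt D .
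\end{equation}
In blocks,
\[
\cL=\mat{p-\wt w}{\lambda+S_{11}-\wt S_{22}}{1}{p+w}.
\]
At $\lambda=p^2$ the matrix $L_p^0$ has rank $d$, and by \eqref{dress} so does $\cL$.
Therefore $p^2+S_{11}-\wt S_{22}=(p-\wt w)(p+w)$.
This is the first relation in \eqref{Srel}, and it says that $\cL=U(p-\wt w)J_pU(p+w)$.
Thus $U(w)\cL U(-\wt w)=L_p$, and \eqref{dress} becomes $\Phi=L_p\wt\Phi$.
Lemma \ref{L:Lax} now gives \eqref{H1}.

Finally, the upper right block of $p_\lambda\cL^{-1}$ is $p_\lambda-(p+w)(p-\wt w)$.
On the other hand, as $\lambda\to\infty$,
\[
p_\lambda\cL^{-1}=\wt D\mat p{-\lambda}{-1}pD^{-1}=\mat p{-\lambda}{-1}p-\wt SE+ES+O(\lambda^{-1}).
\]
Comparing the upper right blocks proves the second relation in \eqref{Srel}.
\end{proof}

\subsection{List of equations}\label{sec:list}

Besides \eqref{H1} we consider the following matrix equations:
\begin{subequations}\label{nc}
\begin{align}
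\text{H2}:\quad&(u-\wth u)(\wt u-\wh u)=(\alpha-\beta)(u+\wt u+\wh u+\wth u+\alpha+\beta),\label{H2}\\
\text{H3}(\delta):\quad&u(\alpha\wt u-\beta\wh u)+\wth u(\alpha\wh u-\beta\wt u)=\delta(\beta^2-\alpha^2),\label{H3}\\
\text{Q1}(\delta):\quad&\alpha(\wth u-\wt u+\delta\beta)(\wt u-u-\delta\alpha)^{-1}
=\beta(\wth u-\wh u+\delta\alpha)(\wh u-u-\delta\beta)^{-1},\label{Q1}\\
\text{Q3}(0):\quad&(1-\alpha^2)(\wth u-\beta\wt u)(\alpha\wt u-u)^{-1}
=(1-\beta^2)(\wth u-\alpha\wh u)(\beta\wh u-u)^{-1}.\label{Q3}
\end{align}
\end{subequations}
Equations \eqref{H2} and \eqref{H3} are written for even $n+m$, and all products are reversed for odd $n+m$.
In other words, \emph{the value at an even site always stands to the left of the value at an odd site}.
Equations \eqref{Q1} and \eqref{Q3} are those of Adler and Sokolov \cite{ABS09}.
They are required to hold wherever the inverses exist.

For $d=1$ these are the equations of Appendix \ref{A:list}.
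With respect to each vertex $x$, each of them can be put in the form $xa=b$ or $ax=b$
(for the vertex $u$ in \eqref{Q1} and \eqref{Q3}, first invert both sides).
So they define lifts that are solvable for every vertex.
Matrix versions of A1 and A2 are obtained from \eqref{Q1} and \eqref{Q3} by replacing $u$ at the odd sites
by $-u$ and $u^{-1}$, respectively. We do not treat them separately.

Let $W$ be any solution of \eqref{H1}.
A \emph{column eigenfunction} at $\lambda$ is a solution $\Psi=\binom\theta\varphi$ of
$\Psi=L_p(\lambda)\wt\Psi$.
A \emph{row eigenfunction} at $\mu$ is a solution $\Xi=(\psi,\kappa)$ of $\wt\Xi=\Xi L_p(\mu)$.
Here $\theta,\varphi,\psi,\kappa$ are $d\times d$ blocks, and the equations read
\begin{equation}\label{comp}
\theta=f_p\varphi-p_\lambda\wt\varphi,\qquad \wt\theta=\varphi-f_p\wt\varphi,\qquad
\kappa=\wt\psi-\psi f_p,\qquad\wt\kappa=\wt\psi f_p-p_\mu\psi .
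\end{equation}
From \eqref{comp} and $L_p(\mu)-L_p(\lambda)=(\mu-\lambda)E$, the product $v=\Xi\Psi$ satisfies
\begin{equation}\label{pair}
v=\wt\psi\varphi-p_\lambda\psi\wt\varphi,\qquad
\wt v-v=(\mu-\lambda)\psi\wt\varphi,\qquad
p_\lambda\wt v-p_\mu v=(\mu-\lambda)\wt\psi\varphi .
\end{equation}
The third identity follows from the first two. In particular, $v$ is constant if $\mu=\lambda$.

\begin{Proposition}\label{P:eig}
Let $W$ solve \eqref{H1}. In each item below, $\beta$ is obtained from $\alpha$ by $p\to q$.
\begin{enumerate}
\item[(1)] Let $\alpha=-p^2$, and let $W_o,W_e$ be the values of $W$ at the odd and even ends of an edge.
The edge relations
\begin{equation}\label{H2edge}
u+\wt u+\alpha=2W_oW_e
\end{equation}
are compatible around each square, and their solutions satisfy \eqref{H2}.
\item[(2)] Let $\mu=\lambda$, $\Xi\Psi=-\delta$ and $\alpha^{-2}=-p_\lambda$.
Put $u=\alpha^n\beta^m\psi$ at even sites and $u=\alpha^{-n}\beta^{-m}\varphi$ at odd sites.
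Then $u$ satisfies \eqref{H3}.
\item[(3)] Let $\Psi$ be analytic in $\lambda$. Let $\mu=\lambda$, $\Xi\Psi=2\delta$ and $\alpha=1/p_\lambda$.
Then $u=u_0+\delta(\alpha n+\beta m)-\Xi\,\partial_\lambda\Psi$ satisfies \eqref{Q1}
for every constant matrix $u_0$.
\item[(4)] Let $\mu\neq\lambda$ and $\alpha^2=p_\mu/p_\lambda$.
Then $u=\alpha^{-n}\beta^{-m}\,\Xi\Psi$ satisfies \eqref{Q3}.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $n+m$ be even; for the odd case reverse all products. The four relations are
\[
u+\wt u+\alpha=2\wt WW,\quad u+\wh u+\beta=2\wh WW,\quad
\wt u+\wth u+\beta=2\wt W\wth W,\quad \wh u+\wth u+\alpha=2\wh W\wth W .
\]
They are compatible because $gg'=\Delta=\beta-\alpha$.
They give $u-\wth u=\Delta-2\wt Wg'$ and $\wt u-\wh u=\Delta+2gW$. Using $g'g=\Delta$ we find
\[
(u-\wth u)(\wt u-\wh u)=\Delta\bigl(\Delta-2\wh WW-2\wt W\wth W\bigr).
\]
By the second and third relations this is \eqref{H2}.

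(2) By \eqref{comp}, $g\varphi=p_\lambda\wt\varphi-q_\lambda\wh\varphi$ and
$\wth\psi g=p_\lambda\wh\psi-q_\lambda\wt\psi$. Hence
\[
\wth\psi(p_\lambda\wt\varphi-q_\lambda\wh\varphi)=(p_\lambda\wh\psi-q_\lambda\wt\psi)\varphi .
\]
Apply the first identity in \eqref{pair} to the right side, or its shifts to the left side. This yields
\begin{align*}
\wth\psi(p_\lambda\wt\varphi-q_\lambda\wh\varphi)+p_\lambda q_\lambda\,\psi(\wt\varphi-\wh\varphi)&=-\delta\Delta,\\
(p_\lambda\wh\psi-q_\lambda\wt\psi)\varphi-p_\lambda q_\lambda(\wt\psi-\wh\psi)\wth\varphi&=-\delta\Delta .
\end{align*}
Multiply by $\alpha^2\beta^2$ and note that $\alpha^2\beta^2\Delta=\alpha^2-\beta^2$.
The first line becomes \eqref{H3} at an even site, and the second becomes its reversal at an odd site.

(3) Differentiating the second identity in \eqref{pair} with respect to $\lambda$ at $\lambda=\mu$ gives
$\wt u-u-\delta\alpha=\psi\wt\varphi$.
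The first identity then gives $\wt u-u+\delta\alpha=\alpha\wt\psi\varphi$.
So both sides of \eqref{Q1} equal $\alpha\beta\,\wth\psi\psi^{-1}$.

(4) Put $\rho=\alpha^n\beta^m$. Since $\mu-\lambda=(1-\alpha^2)p_\lambda$,
the last two identities in \eqref{pair} read
\begin{equation}\label{Q3edge}
\rho(\alpha\wt u-u)=(\mu-\lambda)\psi\wt\varphi,\qquad
\rho\alpha(\wt u-\alpha u)=(1-\alpha^2)\wt\psi\varphi .
\end{equation}
So both sides of \eqref{Q3} equal
$\frac{(1-\alpha^2)(1-\beta^2)}{\alpha\beta(\mu-\lambda)}\,\wth\psi\psi^{-1}$.
\end{proof}

\subsection{Consistency}

\begin{Theorem}\label{T:cons}
For generic lattice parameters, \eqref{H1} and \eqref{nc} define consistent matrix versions of
H1, H2, H3($\delta$), Q1($\delta$) and Q3(0), and hence also of A1 and A2.
\end{Theorem}

\begin{proof}
Subscripts denote shifts on a cube. We first recall the computation for H1.
Put $a_i=p_i^2$ and $\Upsilon=(a_2-a_3)W_1+(a_3-a_1)W_2+(a_1-a_2)W_3$.
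For cyclic $(i,j,k)$, the formula $W_{ik}=W+(a_i-a_k)(W_i-W_k)^{-1}$ gives
\[
W_{ik}-W_{jk}=-(W_i-W_k)^{-1}\Upsilon(W_j-W_k)^{-1}=-(W_j-W_k)^{-1}\Upsilon(W_i-W_k)^{-1}.
\]
So the faces based at $W_3$ and at $W_1$ give for $W_{123}$ the values
\[
W_3-(a_1-a_2)(W_2-W_3)\Upsilon^{-1}(W_1-W_3),\qquad
W_1+(a_2-a_3)(W_2-W_1)\Upsilon^{-1}(W_1-W_3).
\]
These agree because $(a_1-a_2)(W_2-W_3)+(a_2-a_3)(W_2-W_1)=-\Upsilon$.
The third value agrees by cyclic symmetry.
Thus $W$ extends to the cube whenever $\Upsilon$ and the $W_i-W_j$ are invertible.
By Lemma \ref{L:Lax}, eigenfunctions with arbitrary initial values extend as well.

For the other equations we may take the cube at the origin, since an odd translation at most
reverses all products.
We show that generic matrices $u,u_1,u_2,u_3$ are the initial values of a solution from
Proposition \ref{P:eig}.
For H2 take $W=I$ and $W_i=\frac12(u+u_i+\alpha_i)$.
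In the remaining cases take $W=0$, $\theta=0$, $\varphi=I$ at the origin, for all $\lambda$.
Then $\varphi_i=W_i/(a_i-\lambda)$, and we choose
\begin{align*}
\text{H3}(\delta):&\quad \Xi=(u,-\delta),&& W_i=(a_i-\lambda)\alpha_iu_i,\\
\text{Q1}(\delta):&\quad \Xi=(I,2\delta),\quad u_0=u,&& W_i=(a_i-\lambda)(u_i-u-\delta\alpha_i),\\
\text{Q3}(0):&\quad \Xi=(I,u),&& W_i=(a_i-\lambda)(\alpha_iu_i-u)/(\mu-\lambda).
\end{align*}
In each case $W_1,W_2,W_3$ are generic.
Proposition \ref{P:eig} provides values at all eight vertices that satisfy the six face equations.
Hence the three expressions for $u_{123}$ coincide.
\end{proof}

\section{Solutions to the starting equation set \eqref{start}}

\subsection{General solution}

Equation \eqref{Syl} need not determine $\Omega$. The whole set can nevertheless be solved in closed form.

\begin{Theorem}\label{T:sol}
The solutions of \eqref{start} correspond one-to-one to the constant triples $(R_0,C_0,\Omega_0)$ with
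$A\Omega_0-\Omega_0B=R_0C_0$. They are
\begin{gather*}
R=\frac1{2\pi i}\oint(\lambda-A)^{-1}R_0T(\lambda)\,d\lambda,\qquad
C=\frac1{2\pi i}\oint T(\mu)^{-1}C_0(\mu-B)^{-1}d\mu,\\
\Omega=\Omega_0+\frac1{(2\pi i)^2}\oint\!\!\oint(\lambda-A)^{-1}R_0\,
\frac{T(\lambda)T(\mu)^{-1}-I}{\lambda-\mu}\,C_0(\mu-B)^{-1}d\lambda\,d\mu ,
\end{gather*}
where the contours consist of small circles around the eigenvalues of $A$ and of $B$, respectively.
\end{Theorem}

\begin{proof}
The quotient in the last formula is holomorphic at $\lambda=\mu$.
Under the integrals, a factor $\lambda$ acts as $A$ from the left and a factor $\mu$ acts as $B$ from the right.
This gives the shift relations for $R$ and $C$.
It also gives $A(\Omega-\Omega_0)-(\Omega-\Omega_0)B=RC-R_0C_0$, which is \eqref{Syl}.
The shift relation for $\Omega$ follows from
\[
\wt T(\lambda)\wt T(\mu)^{-1}-T(\lambda)T(\mu)^{-1}=(\lambda-\mu)\,T(\lambda)E\,\wt T(\mu)^{-1}.
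\]
Since $p^2$ and $q^2$ are not eigenvalues of $A$ or $B$, the recursions \eqref{start-p} and \eqref{start-q}
can be solved uniquely in both directions.
So a solution is determined by its value at the origin.
\end{proof}

\subsection{Basic cases}\label{sec:cases}

\noindent\textit{Case 1.} $A=B=\bK^2$.

Let $\br$ and $\bc$ have sizes $N\times d$ and $d\times N$, and assume \eqref{old} and \eqref{oldM}.
With $\Gamma=(p-\bK)^n(q-\bK)^m$ put
\[
R=\Gamma\,(\br,\ \bK\br),\qquad C=\binom{-\bc\bK}{\bc}\Gamma^{-1},\qquad\Omega=\Gamma(I+\bM)\Gamma^{-1}.
\]
Then \eqref{start} holds, because $(p-\bK)\wt\bM-\bM(p-\bK)=\br\bc$ and
$\bK^2\bM-\bM\bK^2=\bK\br\bc-\br\bc\bK$.
In the notation \eqref{oldS} we have $w=S^{(0,0)}$, $S_{11}=-S^{(0,1)}$, $S_{22}=S^{(1,0)}$, and \eqref{G} gives
\begin{equation}\label{recover}
(1,\ b)\,G(b^2,a^2)\binom{-a}{1}
=(b-a)\Bigl(\frac{p+b}{p-a}\Bigr)^n\Bigl(\frac{q+b}{q-a}\Bigr)^m\bigl[1-(a+b)S(a,b)\bigr].
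\end{equation}
The scheme of \cite{ZZ}, with all its Jordan block solutions, is therefore the subcase $d=1$, $k_i+k_j\neq0$.

For matrix solitons take $\bK=\mathrm{Diag}(k_1,\dots,k_N)$.
Let $\br$ have rows $\rho_i\xi_i$ and let $\bc$ have columns $\eta_j$,
where $\xi_i,\eta_j$ are constant $d$-vectors. Then
\[
\rho_i=\Bigl(\frac{p+k_i}{p-k_i}\Bigr)^n\Bigl(\frac{q+k_i}{q-k_i}\Bigr)^m,\qquad
M_{ij}=\frac{\rho_i\,\xi_i\eta_j}{k_i+k_j}.
\]
A resonance $k_i+k_j=0$ is allowed if $\xi_i\eta_j=\xi_j\eta_i=0$.
In that case $M_{ij}$ is an arbitrary constant multiple of $\rho_i$.

\medskip
\noindent\textit{Case 2.} $A$ and $B$ nilpotent.

The Taylor coefficients of $p^{-n}q^{-m}T(\lambda)$ and of its inverse at $\lambda=0$ are polynomials in $n,m$.
So $\Omega$ is a polynomial and $S$ is rational in $n,m$.
For example, let $N=d$ and $A=B=0$, and put $\nu_j=n/p^j+m/q^j$.
For arbitrary $d\times d$ matrices $X_1,X_2$, a solution of \eqref{start} is
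\[
R=p^nq^m(\nu_1+X_1,\ I),\qquad C=p^{-n}q^{-m}\binom{-I}{\nu_1+X_1},\qquad
\Omega=\tfrac13\bigl[(\nu_1+X_1)^3-\nu_3+X_2\bigr].
\]
It gives the matrix rational solution
\[
W=pn+qm-3(\nu_1+X_1)\bigl[(\nu_1+X_1)^3-\nu_3+X_2\bigr]^{-1}(\nu_1+X_1).
\]

\medskip
\noindent\textit{Case 3.} Mixed solutions.

Take $A$ and $B$ block diagonal, with one block from Case 1 ($\bK$ invertible) and one from Case 2,
and join the corresponding $R_0$ and $C_0$.
The off-diagonal blocks of $\Omega_0$ satisfy Sylvester equations with disjoint spectra,
so they exist and are unique.
Any two such solutions can therefore be superposed.

\section{Applications}

\subsection{Matrix solutions}

Differentiating \eqref{G} we obtain
\[
Z(\lambda):=\Phi^{-1}\partial_\lambda\Phi=-(\partial_\lambda T)T^{-1}-T\,\mathcal S(\lambda,\lambda)\,T^{-1}.
\]

\begin{Theorem}\label{T:main}
Let $(R,C,\Omega)$ be any solution from Theorem \ref{T:sol}.
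Let $X$ and $Y$ be constant matrices of sizes $d\times2d$ and $2d\times d$.
With $\alpha,\beta$ as in Proposition \ref{P:eig}, the equations \eqref{H1} and \eqref{nc} have the solutions
\begin{align*}
\mathrm{H1}:\quad&W=\zeta-w;\\
\mathrm{H2}:\quad&u=\zeta^2-2\zeta w+
\begin{cases}-2S_{11},&n+m\text{ even},\\ \phantom{-}2S_{22},&n+m\text{ odd};\end{cases}\\
\mathrm{H3}(\delta):\quad&u=\begin{cases}
\alpha^n\beta^m\,XT(\lambda)D(\lambda)^{-1}\binom I0,&n+m\text{ even},\\[2pt]
\alpha^{-n}\beta^{-m}\,(0,I)D(\lambda)T(\lambda)^{-1}Y,&n+m\text{ odd},\end{cases}
\qquad XY=-\delta;\\
\mathrm{Q1}(\delta):\quad&u=\delta(\alpha n+\beta m)-XZ(\lambda)Y,\qquad XY=2\delta;\\
\mathrm{Q3}(0):\quad&u=\alpha^{-n}\beta^{-m}\,XG(\mu,\lambda)Y .
\end{align*}
\end{Theorem}

\begin{proof}
The H1 solution is part of Theorem \ref{T:shift}.
For H2, the relations \eqref{Srel} give
\[
u+\wt u=\zeta^2+\wt\zeta^{\,2}-2\zeta w-2\wt\zeta\wt w+2p(\wt w-w)+2w_ow_e=2W_oW_e+p^2,
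\]
which is \eqref{H2edge}.
For the other equations apply Proposition \ref{P:eig} to $\Xi=X\Phi(\mu)^{-1}$ and $\Psi=\Phi(\lambda)Y$.
\end{proof}

\subsection{Scalar solutions of Q3($\delta$) and Q2}\label{sec:scalar}

For $d=1$ the non-resonance condition can be removed for the two remaining equations of \cite{ZZ} as well.

\begin{Theorem}\label{T:scalar}
Let $d=1$, let $(R,C,\Omega)$ solve \eqref{start}, and let $Y$ be a constant $2\times2$ matrix.
\begin{enumerate}
\item[(1)] For $\mu\ne\lambda$, the function $u=\alpha^{-n}\beta^{-m}\tr\bigl(G(\mu,\lambda)Y\bigr)$ solves Q3($\delta$) with
\[
\alpha^2=p_\mu/p_\lambda,\qquad\beta^2=q_\mu/q_\lambda,\qquad\delta^2=4\det Y\,\det D(\lambda)/\det D(\mu).
\]
\item[(2)] The function $u=\frac14\bigl(\tr(Z(\lambda)+Y)\bigr)^2-\det(Z(\lambda)+Y)$ solves Q2 with
$\alpha=1/(2p_\lambda)$ and $\beta=1/(2q_\lambda)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
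(1) Take $\Xi=\Phi(\mu)^{-1}$ and $\Psi=\Phi(\lambda)Y$.
Now $\psi,\kappa$ are columns and $\theta,\varphi$ are rows of length two,
and \eqref{comp}, \eqref{pair} remain valid.
Taking traces gives \eqref{Q3edge}, with the scalars $\wt\varphi\psi$ and $\varphi\wt\psi$ on the right.
By \eqref{comp},
\[
\det\binom{\wt\varphi}{\wh\varphi}=\frac{g\det\Psi}{p_\lambda q_\lambda},\qquad
\wth\psi=g'\wt\psi-p_\mu\psi,\qquad\det(\psi,\wth\psi)=g'\det\Xi .
\]
Multiplying the two determinants we get
\[
(\wt\varphi\psi)(\wh\varphi\wth\psi)-(\wh\varphi\psi)(\wt\varphi\wth\psi)
=\frac{\Delta\det(\Xi\Psi)}{p_\lambda q_\lambda}
=\frac{\alpha^2-\beta^2}{\mu-\lambda}\cdot\frac{\delta^2\rho^2}4 .
\]
By \eqref{Q3edge} this is
\[
\frac{(\alpha\wt u-u)(\wth u-\alpha\wh u)}{1-\alpha^2}-\frac{(\beta\wh u-u)(\wth u-\beta\wt u)}{1-\beta^2}
=\frac{\delta^2(\alpha^2-\beta^2)}{4\alpha\beta},
\]
which becomes Q3($\delta$) after multiplication by $(1-\alpha^2)(1-\beta^2)$.

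(2) We use the usual degeneration from Q3 to Q2.
In (1) replace $(\mu,\lambda,Y)$ by $(\lambda,\lambda+\epsilon,I+\epsilon Y)$, and put
$\mathcal G=G(\lambda,\lambda+\epsilon)(I+\epsilon Y)=I+\epsilon(Z+Y)+O(\epsilon^2)$. Then
\[
z=\frac{\tr\mathcal G}{2\sqrt{\det\mathcal G}}=1+\tfrac12\epsilon^2u+O(\epsilon^3)
\]
solves Q3(1) with parameters $e^{s},e^{t}$, where $s=\epsilon\alpha+O(\epsilon^2)$ and
$t=\epsilon\beta+O(\epsilon^2)$. That is,
\[
\sinh s\,(z\wt z+\wh z\wth z)-\sinh t\,(z\wh z+\wt z\wth z)
-\sinh(s-t)\bigl(\wt z\wh z+z\wth z+\sinh s\sinh t\bigr)=0 .
\]
Since $\sinh s-\sinh t-\sinh(s-t)=4\sinh\frac s2\sinh\frac t2\sinh\frac{s-t}2$,
the left side equals $\epsilon^5/4$ times the Q2 polynomial in $u$, up to $O(\epsilon^6)$.
\end{proof}

In Case 1, by \eqref{recover}, expanding the trace in (1) in eigenvectors of $L_p^0(a^2)$ and $L_p^0(b^2)$
gives the four-term Q3 formula of \cite{NAH,ZZ}.

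\section{Equations without matrix versions}

The proof of Theorem \ref{T:scalar} uses determinants of $2\times2$ matrices and does not extend to $d>1$.
We now show that the reason lies in the equations themselves.

For a multi-affine polynomial $\cQ$ in four variables $x_i,x_j,x_k,x_l$, the biquadratics are
\[
h^{i,j}(x_i,x_j)=\partial_k\cQ\,\partial_l\cQ-\cQ\,\partial_k\partial_l\cQ .
\]
We need two facts about Q2, Q3($\delta\ne0$) and Q4 with generic parameters.
Both can be read off from Appendix \ref{A:list}.
\begin{itemize}
\item[(B1)] The biquadratics of the edges are nonzero, and those of the diagonals have a nonsingular
$3\times3$ matrix of coefficients.
\item[(B2)] The discriminant of $h^{0,2}(x_0,x_2)$ with respect to $x_2$ is not a square in $\CC(x_0)$.
\end{itemize}

\subsection{Triangular matrices}

Let $x,y\in\CC^k$.
We call an irreducible polynomial $\Pi(x,y)$, and its zero set, \emph{mixed} if $\Pi$ depends both on $x$ and on $y$.
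Equivalently, the hypersurface $\Pi=0$ projects dominantly to both factors of $\CC^k\times\CC^k$.
The notion is therefore unaffected by a birational change of coordinates in each factor.
A nonzero rational function without mixed zeros and without mixed poles has the form $l(x)m(y)$.
We call such a function \emph{separated}.

\begin{lem}\label{L:tri}
Let $F$ be an admissible expression with scalar value $f$. Then
\begin{equation}\label{tri}
X_i=\mat{x_i}{v_i}0{y_i}\quad\Longrightarrow\quad F(X)=\mat{f(x)}{\sum_ic_i(x,y)v_i}0{f(y)},
\end{equation}
where the $c_i$ are rational functions without mixed poles.
They satisfy $c_i(x,x)=\partial_if(x)$ and
\begin{equation}\label{divdiff}
f(x)-f(y)=\sum_ic_i(x,y)(x_i-y_i).
\end{equation}
\end{lem}

\begin{proof}
The form \eqref{tri}, with no mixed poles, is preserved by sums and products.
It is also preserved by inversion, which replaces $c_i$ by $-c_i/(f(x)f(y))$.
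For $y=x$ the $X_i$ commute and are dual numbers, so $c_i(x,x)=\partial_if(x)$.
Finally, $F$ commutes with simultaneous conjugation, and
\[
\mat1{-1}01\mat{x_i}00{y_i}\mat1101=\mat{x_i}{x_i-y_i}0{y_i}.
\]
This gives \eqref{divdiff}.
\end{proof}

In particular, the coefficients $c_0,c_1,c_2$ of a lift are nonzero.
Write $\cQ=\cD\,x_{12}+\cN$, so that $f=-\cN/\cD$.

\begin{lem}\label{L:split}
Suppose that $h^{0,1},h^{0,2}\neq0$ and that a lift has separated coefficients $c_i=l_i(x)m_i(y)$ for $i=1,2$.
Put $a_i=l_i\cD$ and $b_i=m_i\cD$.
Then $a_1$ and $b_1$ are polynomials in $x_2$ of degree at most one with coefficients in $\CC(x_0)$, and
$a_1b_1=-h^{0,2}$. In particular, \textup{(B2)} fails.
\end{lem}

\begin{proof}
Put $y_0=x_0$ in \eqref{divdiff} and work over the field $\CC(x_0)$.
The coefficient $c_0$ has no pole there, so its term drops out, and we get
\begin{equation}\label{key}
\cD(x)\cN(y)-\cN(x)\cD(y)=a_1(x)b_1(y)(x_1-y_1)+a_2(x)b_2(y)(x_2-y_2).
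\end{equation}
For $y_2=x_2$ the left side is $-(x_1-y_1)h^{0,2}(x_0,x_2)$. Hence
\[
a_1(x_1,x_2)\,b_1(y_1,x_2)=-h^{0,2}(x_0,x_2),
\]
and so $a_1,b_1$ do not depend on their first argument.
In the same way $a_2,b_2$ do not depend on their second argument.
The left side and the last term of \eqref{key} are now affine in $x_2$ and in $y_2$.
Therefore $a_1(x_2)$ and $b_1(y_2)$ are affine.
The discriminant of a product of two affine polynomials is a square.
\end{proof}

\subsection{Consequences of consistency}

It remains to show that $c_1$ and $c_2$ are separated.
Scalar solutions on a cube are parametrized by $x=(x_0,x_1,x_2,x_3)$, and pairs of solutions by
$(x,y)\in\CC^4\times\CC^4$.
A \emph{function of a face} is a rational function of the values of the two solutions on that face.
We name four of the faces:
\[
\text{bottom}=(0,1,2,12),\quad\text{top}=(3,13,23,123),\quad
\text{front}=(0,1,3,13),\quad\text{back}=(2,12,23,123).
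\]

\begin{lem}\label{L:opp}
Assume \textup{(B1)}. Then nonzero functions of two opposite faces cannot vanish on the same mixed hypersurface.
\end{lem}

\begin{proof}
By symmetry it is enough to treat the bottom and the top.
Use the birational coordinates $(x_0,x_3,x_{13},x_{23})$, and the same coordinates for $y$.
The vector field $\eta=\partial/\partial x_0$ annihilates the functions of the top.

Next vary $x_3$ with $x_0,x_1,x_2$ fixed.
On the front face $\cQ=0$, so $h^{0,13}=\partial_1\cQ\,\partial_3\cQ$ and
$h^{0,3}=\partial_1\cQ\,\partial_{13}\cQ$. Hence $dx_{13}/dx_3=-h^{0,13}/h^{0,3}$.
The same holds for $x_{23}$, and the two faces induce proportional biquadratics on their common edge $(0,3)$.
So, for some nonzero constant $\kappa$, the functions of the bottom are annihilated by
\[
\xi=h^{0,3}(x_0,x_3)\frac{\partial}{\partial x_3}-h^{0,13}(x_0,x_{13})\frac{\partial}{\partial x_{13}}
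-\kappa\,h^{0,23}(x_0,x_{23})\frac{\partial}{\partial x_{23}} .
\]
Regard the three coefficients of $\xi$ as quadratic polynomials in $x_0$.
By (B1) the first is nonzero, and each of the other two spans the space of all quadratics as its second
argument varies.
Hence the three are linearly independent for generic $x_3,x_{13},x_{23}$, and their Wronskian in $x_0$ is nonzero.
Up to sign, this Wronskian is the determinant of the four polynomial vector fields
\[
\eta,\qquad\xi,\qquad[\eta,\xi],\qquad[\eta,[\eta,\xi]].
\]

Let $\Pi$ be mixed, and let a nonzero function of the bottom vanish on $\Pi=0$.
Write it as $\Pi^k\chi$, where $k\geq1$ and $\chi$ has neither a zero nor a pole along $\Pi=0$.
From $\xi(\Pi^k\chi)=0$ we see that $\Pi$ divides $\xi\Pi$.
If a nonzero function of the top also vanishes there, then $\Pi$ divides $\eta\Pi$ as well.
All four vector fields then preserve the ideal $(\Pi)$.
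Their determinant is a nonzero polynomial in $x$ alone, so it is coprime to $\Pi$.
By Cramer's rule, $\Pi$ divides each of its partial derivatives with respect to the $x$-variables.
Thus $\Pi$ does not depend on $x$, a contradiction.
\end{proof}

\begin{lem}\label{L:sep}
Assume \textup{(B1)}. In a consistent matrix version, the coefficients $c_1,c_2$ of the lift on every square
are separated.
\end{lem}

\begin{proof}
By symmetry it is enough to consider a square $\sigma$ in the directions $1,2$ and its coefficient $c_1$.
For any square containing direction 1, let $c$ denote the coefficient in \eqref{tri} that belongs to the vertex
shifted in direction 1.
Evaluate a cube on triangular matrices, and compute the coefficient of $v_1$ in $v_{123}$ through the top and
through the back. Since $v_2,v_3,v_{23}$ do not involve $v_1$, consistency gives
\begin{equation}\label{cocycle}
c^{\rm top}\,c^{\rm front}=c^{\rm back}\,c^{\rm bottom}.
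\end{equation}
The four factors are nonzero and have no mixed poles.
So a mixed zero of a factor on one side is a zero of a factor on the other side.

Suppose that the numerator of $c^\sigma$ has a mixed factor $\Pi$.
First take the cube whose bottom is $\sigma$.
By Lemma \ref{L:opp}, $c^{\rm top}$ does not vanish on $\Pi=0$, so $c^{\rm front}$ does.
Thus $\Pi$ involves neither $x_3,y_3$ nor $x_2,y_2$.
It depends only on the edge of $\sigma$ that leaves the base vertex in direction 1.

Now take the cube whose top is $\sigma$.
In the coordinates of Lemma \ref{L:opp}, $\Pi=\Pi(x_3,x_{13},y_3,y_{13})$ defines a mixed hypersurface.
It is a function of the top and also a function of the front.
By \eqref{cocycle}, $c^{\rm bottom}$ or $c^{\rm back}$ vanishes on this hypersurface.
Either possibility contradicts Lemma \ref{L:opp}.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{T:no}
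Let the lattice parameters be generic.
The equations Q2, Q3($\delta\neq0$) and Q4 have no consistent matrix version, autonomous or not.
They also have no lift that is solvable for $X_1$ and $X_2$.
Consequently, an ABS equation has a consistent matrix version if and only if it is one of
H1, H2, H3($\delta$), Q1($\delta$), Q3(0), A1, A2.
\end{Theorem}

\begin{proof}
A consistent version contradicts (B2), by Lemmas \ref{L:sep} and \ref{L:split}.

Suppose that $F'(X_0,F(X_0,X_1,X_2),X_2)=X_1$ with admissible $F'$.
Comparing the coefficients of $v_1$ on triangular matrices gives $c'c_1=1$,
where $c'$ has no mixed poles by Lemma \ref{L:tri}.
So $c_1$ has no mixed zeros and is separated.
Solvability for $X_2$ gives the same for $c_2$, and Lemma \ref{L:split} again contradicts (B2).

The last statement now follows from Theorem \ref{T:cons}.
\end{proof}

The same method shows that the dependence of \eqref{H2} and \eqref{H3} on the site cannot be avoided.

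\begin{Proposition}\label{P:aut}
For generic lattice parameters, H2 and H3($\delta\neq0$) have no autonomous consistent matrix version.
\end{Proposition}

The proof is given in Appendix \ref{A:aut}.

\section{Conclusions}

The equation set \eqref{start} contains the scheme of \cite{ZZ} and needs neither rank one nor non-resonance.
For scalar fields it gives the soliton, Jordan block, rational and mixed solutions of the equations below Q4
in a single form.
For matrix fields it gives solutions of every ABS equation that has a consistent matrix version.
The equations Q2, Q3($\delta\ne0$) and Q4 have no such version, because a version would force their edge
biquadratics to factorize.

Theorem \ref{T:no} concerns the setting of \cite{BS,ABS09}: one unconstrained matrix at each vertex,
scalar parameters and rational operations.
It does not exclude systems with additional fields, with commutation relations between the fields,
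or with further operations such as transposition or trace.
We have also not studied the uniqueness of the matrix versions, or the conditions under which $\Omega$
is invertible on the whole lattice.

\appendix

\section{Proof of Proposition \ref{P:aut}}\label{A:aut}

Both equations satisfy (B1), so Lemmas \ref{L:sep} and \ref{L:split} apply to any consistent version.
Suppose that such a version is autonomous.
The biquadratic of the edge $(0,i)$ is proportional to
\[
h_i=x_0+x_i+\alpha_i\quad(\text{H2}),\qquad h_i=x_0x_i+\delta\alpha_i\quad(\text{H3}).
\]
By Lemma \ref{L:split}, on a square in the directions $i,j$ the $x$-factor of the coefficient of $v_i$ is
\[
l=h_j^{\,\varepsilon_{ij}}/\cD,\qquad\varepsilon_{ij}\in\{0,1\},
\]
up to a nonzero function of the base vertex.
Neither $\cD$ nor $\cN$ contains the product $x_1x_2$.
So the coefficient of $x_1x_2$ in \eqref{key} gives
$(\partial_2a_1)\,b_1(y)+(\partial_1a_2)\,b_2(y)=0$.
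Hence $\varepsilon_{12}=\varepsilon_{21}$, and likewise for the other pairs.

The scalar equations show that the shift of $h_i$ in direction $j$ equals $h_jr_{ij}$, where
\[
r_{ij}=r_{ji}=\frac{x_i-x_j-\alpha_i+\alpha_j}{x_i-x_j+\alpha_i-\alpha_j}\quad(\text{H2}),\qquad
r_{ij}=r_{ji}=\frac{\alpha_jx_j-\alpha_ix_i}{\alpha_ix_j-\alpha_jx_i}\quad(\text{H3}).
\]
Up to a function of the base vertex, $\cD=\omega_ih_i-\omega_jh_j$, with $\omega_i=1$ for H2 and
$\omega_i=1/\alpha_i$ for H3.
Thus, up to functions of a single one of $x_0,x_1,x_2,x_3$,
\begin{gather*}
l^{\rm top}=\frac{(h_3r_{23})^{\varepsilon_{12}}}{h_3(\omega_1r_{13}-\omega_2r_{23})},\qquad
l^{\rm front}=\frac{h_3^{\,\varepsilon_{13}}}{\omega_1h_1-\omega_3h_3},\\
l^{\rm back}=\frac{(h_2r_{23})^{\varepsilon_{13}}}{h_2(\omega_1r_{12}-\omega_3r_{23})},\qquad
l^{\rm bottom}=\frac{h_2^{\,\varepsilon_{12}}}{\omega_1h_1-\omega_2h_2}.
\end{gather*}
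By \eqref{cocycle}, $l^{\rm top}l^{\rm front}$ is a constant multiple of $l^{\rm back}l^{\rm bottom}$.
We compare orders along the irreducible hypersurface $h_3=0$.
On it $x_1,x_2,x_3$ are independent and $x_0$ is not constant; for H3 this uses $\delta\neq0$.
So only the explicit powers of $h_3$ contribute, and $\varepsilon_{12}+\varepsilon_{13}=1$.
By symmetry also $\varepsilon_{12}+\varepsilon_{23}=\varepsilon_{13}+\varepsilon_{23}=1$.
Adding these gives $2(\varepsilon_{12}+\varepsilon_{13}+\varepsilon_{23})=3$, which is impossible. \qed

\section{ABS lattice equations and their biquadratics}\label{A:list}

With $\Sigma=u+\wt u+\wh u+\wth u$, the equations of \cite{ABS03} are
\begin{align*}
\text{Q4}:\ &\alpha(u\wt u+\wh u\wth u)-\beta(u\wh u+\wt u\wth u)
=\varrho\bigl(\wt u\wh u+u\wth u-\alpha\beta(1+u\wt u\wh u\wth u)\bigr),\\
\text{Q3}(\delta):\ &\alpha(1-\beta^2)(u\wh u+\wt u\wth u)-\beta(1-\alpha^2)(u\wt u+\wh u\wth u)\\
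&\qquad=(\alpha^2-\beta^2)\Bigl(\wt u\wh u+u\wth u+\delta^2\frac{(1-\alpha^2)(1-\beta^2)}{4\alpha\beta}\Bigr),\\
\text{Q2}:\ &\alpha(u-\wh u)(\wt u-\wth u)-\beta(u-\wt u)(\wh u-\wth u)
+\alpha\beta(\alpha-\beta)(\Sigma-\alpha^2+\alpha\beta-\beta^2)=0,\\
\text{Q1}(\delta):\ &\alpha(u-\wh u)(\wt u-\wth u)-\beta(u-\wt u)(\wh u-\wth u)=\delta^2\alpha\beta(\beta-\alpha),\\
\text{H3}(\delta):\ &\alpha(u\wt u+\wh u\wth u)-\beta(u\wh u+\wt u\wth u)=\delta(\beta^2-\alpha^2),\\
\text{H2}:\ &(u-\wth u)(\wt u-\wh u)=(\alpha-\beta)(\Sigma+\alpha+\beta),\\
\text{H1}:\ &(u-\wth u)(\wt u-\wh u)=\alpha-\beta .
\end{align*}
The equations A1 and A2 arise from Q1($\delta$) and Q3(0) by $u\to-u$ and $u\to u^{-1}$ at the odd sites.
Q4 is written in Jacobi form: $(\alpha,\alpha')$ and $(\beta,\beta')$ lie on the elliptic curve
$t'^2=t^4-\gamma t^2+1$, $\gamma^2\neq4$, and $\varrho=(\alpha\beta'-\beta\alpha')/(1-\alpha^2\beta^2)$.

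For Q2, Q3 and Q4 with generic parameters, each of the six biquadratics is a nonzero multiple of the
polynomial $h$ below (cf.\ \cite{ABS03,ABS09}).
The parameter $t$ is $\alpha$ or $\beta$ on the edges, and takes the indicated value on the diagonals.
For Q4, $(t,t')$ is a point of the elliptic curve.
\[
\begin{array}{l|l|c|l}
&h(x,y)&\text{diagonal}&\text{discriminant in }y\\\hline
\text{Q2}&(x-y)^2-2t^2(x+y)+t^4&\alpha-\beta&16t^2x\\
\text{Q3}&x^2+y^2-(t+t^{-1})xy+\frac14\delta^2(t-t^{-1})^2&\alpha/\beta&(t-t^{-1})^2(x^2-\delta^2)\\
\text{Q4}&x^2+y^2-2t'xy-t^2(1+x^2y^2)&\varrho&4t^2(x^4-\gamma x^2+1)
\end{array}
\]
The determinants of the coefficient matrices are $2$, $t+t^{-1}$ and $2t'(1-t^4)$, which gives (B1).
The discriminants have simple roots (for Q3, when $\delta\neq0$), which gives (B2).

For H2 and H3 the edge biquadratics are given in Appendix \ref{A:aut}.
The diagonal ones are $(\alpha-\beta)^2-(x-y)^2$ and $(\alpha x-\beta y)(\alpha y-\beta x)$,
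so (B1) again holds for generic parameters.
In all five cases the biquadratic of an edge depends, up to a constant factor, only on the parameter of that edge,
as used in Lemma \ref{L:opp}.

\end{document}
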